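\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Mass gap for gravity localized on thick branes without naked singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 5D Einstein--scalar gravity, a flat thick brane that localizes
gravity has a mass gap only if the fifth dimension ends on naked
singularities. We show that a Gauss--Bonnet term, together with a
deformation of the scalar potential, removes these singularities and
leaves the graviton spectrum exactly unchanged. For every ghost-free
Einstein brane and every positive Gauss--Bonnet coupling, however
small, we construct a unique partner with a canonical scalar and the
same quadratic graviton action. If the Einstein brane is gapped and
obeys Gubser's criterion, the partner has bounded curvature. If its
ends are of linear dilaton type, the partner is asymptotically
anti--de Sitter, has no ghost or tachyon of any spin, and extends to a
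smooth geodesically complete space-time. This covers the known brane
with a P\"oschl--Teller spectrum, for whose partner we also prove that
every scalar mode is heavier than the first massive graviton. The
solutions tend to the Chern--Simons vacuum, where the potential is
only once differentiable. We prove that both features are necessary.
\end{abstract}

\maketitle

\section{Introduction}

The Randall--Sundrum mechanism \cite{rs} localizes 4D gravity in a
non-compact fifth dimension, and it survives when the thin brane is
replaced by a smooth scalar wall \cite{dewolfe,gremm,csaki}. On such
walls the Kaluza--Klein (KK) continuum usually starts at zero mass. A
gap is desirable, since it separates 4D gravity from the bulk modes.
De Sitter branes have one \cite{wang}, but it closes as the brane
becomes flat.

Barbosa-Cendejas, Herrera-Aguilar, Reyes Santos and Schubert
\cite{bhrs} studied a flat Weyl brane with a gap (see also
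\cite{gremm,bhknq}). Its graviton equation is of P\"oschl--Teller
type, with a massless state, one massive bound state and a continuum.
The geometry has naked singularities at finite distance, and the
scalar modes were left open in that work. It was later shown that in
Einstein gravity the singularities are forced by the gap \cite{hmmn}.
Soft-wall and gapped-continuum models \cite{softwall} end on a
singularity as well. It is usually accepted on the basis of Gubser's
criterion \cite{gubser}, which asks that the scalar potential be
bounded above on the solution.

In five dimensions the Gauss--Bonnet term can be added without raising
the order of the field equations. Its walls have been widely studied
\cite{gbwalls,giovannini}. With a dilaton coupling it gives regular
thin-brane solutions, which however have no Einstein limit
\cite{bcdd}. Closest to our work is that of Iglesias and Kakushadze
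\cite{ik}. They observed that at a special coupling, the Chern--Simons
point, gravitons do not propagate in the bulk, and they used this to
confine gravity to a thin brane. To our knowledge, none of these
constructions gives a regular flat brane with a KK continuum above a
gap.

In this paper we obtain such branes by solving an inverse problem. We
prescribe the graviton action of a singular Einstein brane and look
for a Gauss--Bonnet brane that has the same one. In a suitable
coordinate this becomes a single monotone boundary value problem. We
solve it in general, with no reflection symmetry or small parameter,
and show that Gubser's criterion makes the new gapped geometry regular.
In particular, the spectrum and wave functions of \cite{bhrs} are
realized exactly on a smooth brane with a geodesically complete
extension, and the gap holds for all spins. We also determine which
features of the construction cannot be avoided.

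\section{Definition of the model}

In units $8\pi G_5=1$ we take
\begin{equation}
S=\int d^5x\sqrt{|g|}\Bigl[\frac{R+\alpha{\cal L}_{GB}}{2}
-\frac{(\nabla\phi)^2}{2}-V(\phi)\Bigr],
\label{action}
\end{equation}
where ${\cal L}_{GB}=R^2-4\,{\rm Ric}^2+{\rm Riem}^2$. For $\alpha=0$
this is the Einstein frame action of \cite{bhrs} with $\xi<0$,
$\phi=\sqrt{-3\xi}\,\omega$ and $V=-3\widehat U$. In terms of the Weyl
metric $e^{-\omega}g$, the new term is $e^{\omega/2}$ times the
Gauss--Bonnet invariant of the Weyl connection. We stay in the
Einstein frame, so that regularity cannot be an effect of a conformal
factor.

We consider backgrounds
\begin{equation}
ds^2=a^2\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\quad a=e^{A(y)},
\quad\phi=\phi(y),
\end{equation}
and define, with a prime for $d/dy$,
\begin{equation}
G=1-4\alpha A'^2,\quad F=G-4\alpha A'',\quad k^2=\frac1{4\alpha}.
\label{FG}
\end{equation}
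Let ${\cal F}^{M_1M_2}_{N_1N_2}=R^{M_1M_2}_{N_1N_2}
+k^2\delta^{M_1M_2}_{N_1N_2}$. The metric equations are
$E^M_N=T^M_N$, with
\begin{equation}
E^M_N=3k^2\delta^M_N-\frac{\alpha}{8}\,
\delta^{MM_1\dots M_4}_{NN_1\dots N_4}
{\cal F}^{N_1N_2}_{M_1M_2}{\cal F}^{N_3N_4}_{M_3M_4}.
\label{E}
\end{equation}
On the background ${\cal F}$ is diagonal. It equals $k^2G$ on planes
tangent to the brane and $k^2F$ on planes containing $\partial_y$.
The curvature is therefore bounded exactly when $F$ and $G$ are.
Equation (\ref{E}) gives $E^y_y=3k^2(1-G^2)$ and
$E^\mu_\nu=3k^2(1-FG)\delta^\mu_\nu$, so that
\begin{align}
\phi'^2&=-3GA''=3k^2G(F-G),\nonumber\\
V&=-3k^2+\tfrac32k^2G(F+G).
\label{background}
\end{align}
Where $\phi'\neq0$, the scalar equation $\phi''+4A'\phi'=V_\phi$
follows from these. Thus any warp factor with $G>0$ and $A''<0$
defines a monotonic $\phi$ and a potential for which it is a solution.
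The anti--de Sitter (AdS) space $F=G=0$ is the Chern--Simons vacuum.

\section{Perturbing the metric}

The fluctuations of (\ref{action}) were studied in \cite{giovannini}.
We rederive what we need from (\ref{E}). Each term of the linearized
Einstein tensor,
$-\frac14\delta^{MM_1M_2}_{NN_1N_2}\delta R^{N_1N_2}_{M_1M_2}$,
involves three directions. In $\delta E^M_N$ the same term is
multiplied by ${\cal F}/k^2$ on the complementary plane. This factor
is $G$ if the three directions include $y$, and $F$ otherwise. Hence
$\delta E^y_y$ and $\delta E^y_\mu$ are $G$ times their Einstein
values, while
\begin{align}
\delta E^\mu_\nu={}&F\,\delta\bigl(R^{\mu\rho}_{\nu\rho}
-\tfrac12\delta^\mu_\nu R^{\rho\sigma}_{\rho\sigma}\bigr)\nonumber\\
&+G\,\delta\bigl(R^{\mu y}_{\nu y}
-\delta^\mu_\nu R^{\rho y}_{\rho y}\bigr).
\label{dE}
\end{align}

\subsection{Tensor modes}

For transverse traceless $\delta g_{\mu\nu}=a^2h_{\mu\nu}$, the two
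variations in (\ref{dE}) are $-\Box h/2a^2-A'h'$ and $-h''/2-A'h'$.
Since $G'=2A'(F-G)$, we get $(a^4Gh')'+a^2F\Box h=0$. Assume $F,G>0$
and define a coordinate $u$ and a function $B$ by
\begin{equation}
du=a^2F\,dy,\qquad B^3=a^6FG.
\label{uB}
\end{equation}
The quadratic action is then
\begin{equation}
S_T=-\frac18\int d^4x\int_0^Ldu\,
\bigl[(\partial_\mu h)^2+B^3h_u^2\bigr],
\label{ST}
\end{equation}
where subscripts $u$ denote derivatives. The length of the
$u$-interval is $L=M_{pl}^2$, which we take to be finite. With
$dz=B^{-3/2}du$ and $\Psi=B^{3/4}h$, a mode with $\Box h=m^2h$ obeys
\begin{equation}
-\Psi_{zz}+\frac{(B^{3/4})_{zz}}{B^{3/4}}\,\Psi=m^2\Psi .
\label{schr}
\end{equation}
So the function $B(u)$ fixes the Planck mass, the graviton spectrum
and all the wave functions.

The massless graviton is $h={\rm const}$. A mass gap $m_1>0$ means
that $\int B^3h_u^2\,du\ge m_1^2\int(h-\bar h)^2du$, where $\bar h$ is
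the mean of $h$. Fix $u_1\in(0,L)$ and put
$I(u)=\int_u^{u_1}B^{-3}dv$. Take $h(v)=I(\max(u,v))$ for $v<u_1$ and
$h=0$ beyond. The left side is then $I(u)$, and the right side is at
least $m_1^2(1-u_1/L)\,uI(u)^2$. A gap therefore implies
Muckenhoupt's condition \cite{muck}
\begin{equation}
uI(u)\le C ,
\label{muck}
\end{equation}
and likewise at $u=L$. From here on $c$ and $C$ are positive constants
which may change from line to line.

\subsection{Vector and scalar modes}

For $\delta g_{\mu y}=a^2v_\mu$ with $\partial^\mu v_\mu=0$, the
equations are $\Box v_\mu=0$ and $(a^4Gv_\mu)'=0$. The only mode has
norm proportional to $\int dy/(a^4G)$ \cite{giovannini}.

For scalars we use the longitudinal gauge
$\delta g_{\mu\nu}=2a^2\psi\,\eta_{\mu\nu}$, $\delta g_{yy}=2\Phi$.
The traceless $\mu\nu$, the $\mu y$ and the $yy$ equations read
\begin{gather}
2F\psi+G\Phi=0,\qquad 3G(\psi'-A'\Phi)=-\phi'\delta\phi,\nonumber\\
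3G\bigl[a^{-2}\Box\psi+4A'(\psi'-A'\Phi)\bigr]\qquad\qquad\nonumber\\
\qquad\qquad=\phi'\delta\phi'-\phi'^2\Phi-V_\phi\,\delta\phi .
\end{gather}
The other equations follow from the Bianchi identity. With
$\chi=a^2G\psi$, the first two give
$\delta\phi=-3\chi'/(a^2\phi')$, and the third
becomes\footnote{Our tensor equation and the two constraints agree
with \cite{giovannini}. The coefficient of $\Box$ in Eq.~(5.16) of
that preprint differs from ours. Ours is the one expected for a
minimally coupled scalar, which propagates on the light cone of $g$.}
\begin{equation}
-\Bigl(\frac{\chi'}{a^2\phi'^2}\Bigr)'+\frac{2F\chi}{3a^2G^2}
=\frac{m^2\chi}{a^4\phi'^2}.
\label{scalar}
\end{equation}
The terms of the quadratic action that contain $\Box$ are
\begin{align}
&\tfrac12\int a^2\bigl[\delta\phi\Box\delta\phi-6G\Phi\Box\psi
-6F\psi\Box\psi\bigr]\nonumber\\
&\qquad=\tfrac12\int a^2\bigl[\delta\phi\Box\delta\phi
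+6F\psi\Box\psi\bigr].
\label{kinetic}
\end{align}
Thus no scalar mode is a ghost when $F>0$.

\subsection{Einstein branes}

For $\alpha=0$, which we mark by a subscript $0$, we have $B=a_0^2$,
$A_0'=B_u/2$, and
\begin{equation}
\phi_0'^2=-\frac32BB_{uu},\qquad V_0=-\frac{(B^3)_{uu}}{4B}.
\label{V0}
\end{equation}
We therefore call any smooth, positive, concave function $B$ on
$(0,L)$ that vanishes at both ends an {\it Einstein brane}. This
includes every phantom-free solution with finite Planck mass whose
warp factor tends to zero on both sides.

We shall say that the ends are {\it open} if
\begin{equation}
\int_0\frac{u\,du}{B^3}=\int^L\frac{(L-u)\,du}{B^3}=\infty .
\label{open}
\end{equation}
The first integral equals $\int_0I\,du$, the trace of the Green
operator on $(0,u_1)$ with a Dirichlet condition at $u_1$. So an end
that supports a continuum is always open.

Finally, put $\varrho=B^{3/2}$ and $p=-\varrho_z/\varrho$. The brane
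has {\it linear dilaton ends} if $z$ ranges over the real line, all
derivatives of $p(z)$ are bounded, and $p\to p_\pm$ as
$z\to\pm\infty$, with $p_-<0<p_+$. Then $p_z\to0$, and the potential
in (\ref{schr}) tends to $p_\pm^2/4$. Such a brane has a gap and open
ends. It also obeys Gubser's criterion, because
$V_0=-(p^2-p_z)/2B\to-\infty$.

\section{Removing the singularities}

We now ask whether a given Einstein brane $B(u)$ can be reproduced by
a regular solution with $\alpha>0$. We shall prove the following.

(i) {\it For every Einstein brane and every $\alpha>0$ there is
exactly one warp factor, up to a shift of $y$, with the same $B(u)$,
with $F,G>0$, and with $a^2G\to0$ at both ends. It has $F>G$, so it
solves (\ref{background}) with a monotonic canonical scalar. As
$\alpha\to0$ it tends to the Einstein warp factor, locally in $C^1$.}
We call this solution the partner.

(ii) {\it If the Einstein brane has a gap and $V_0$ is bounded above,
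the partner obeys}
\begin{equation}
0<G<F\le Ce^{-c/a^2},
\label{decay}
\end{equation}
{\it so its curvature is bounded. If the ends are also open, then $y$
ranges over the real line, $a\to0$ on both sides, and the partner is
asymptotically AdS.}

(iii) {\it For linear dilaton ends, the partner extends to a
$C^\infty$ solution on which all geodesics are complete.}

(iv) {\it If the Einstein brane has a gap and open ends, the partner
has no normalizable vector mode. Its scalar spectrum is discrete,
strictly positive and free of ghosts.}

\subsection{The isospectral partner}

Put $P=a^2G$, $Q=a^{-2}$ and $J=P^3/B^3=G^2/F$. For any $\alpha$,
Eqs.~(\ref{FG}) and (\ref{uB}) give
\begin{equation}
P_u=2A',\qquad Q_u=-\frac{PP_u}{B^3}.
\label{PQ}
\end{equation}
Differentiating the first relation we find
\begin{equation}
PP_{uu}=-2k^2(G-J),\qquad G=1-\frac{P_u^2}{4k^2}.
\label{Peq}
\end{equation}
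For given $B$ this is a closed equation for $P$.

Conversely, let $P>0$ solve (\ref{Peq}) with $G>0$. Then
\begin{equation}
G_u=nP_u/P,\qquad n\equiv G-J .
\label{Gu}
\end{equation}
Define $a^2=P/G$ and $dy=J\,du/(PG)$. Equation (\ref{Gu}) yields
$2A'=P_u$, and (\ref{Peq}) then yields $G-A''/k^2=G^2/J$. So
(\ref{FG}) and (\ref{uB}) hold with $F=G^2/J$, and the two problems
are equivalent.

In terms of $f=\sqrt P$, Eq.~(\ref{Peq}) is
\begin{equation}
-f_{uu}=k^2\Bigl(\frac1{f^3}-\frac{f^3}{B^3}\Bigr),\qquad
f(0)=f(L)=0 .
\label{feq}
\end{equation}
The right side is strictly decreasing in $f$. The difference of two
solutions therefore has no positive interior maximum, which proves
uniqueness.

For existence, note that $\sqrt B$ is concave and makes the right side
vanish, so it is a supersolution. Next, $P_*=2ku(L-u)/L$ obeys
$-(\sqrt{P_*})_{uu}=k^2P_*^{-3/2}$. Hence $\epsilon\sqrt{P_*}$ is a
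subsolution, lying below $\sqrt B$, if
\begin{equation}
\epsilon^4+\epsilon^6(P_*/B)^3\le1 .
\end{equation}
This holds for small $\epsilon$, because concavity of $B$ makes
$P_*/B$ bounded. The method of sub- and supersolutions gives a
solution between these barriers on each interval $[\delta,L-\delta]$.
On compact sets, (\ref{feq}) bounds its second derivative uniformly in
$\delta$. A subsequence thus converges as $\delta\to0$ to a smooth
solution with $\epsilon^2P_*\le P\le B$.

The essential point is that this solution needs no ghost. Let
$K=-P_{uu}$ and $W=BP_u-PB_u$. Differentiating (\ref{Peq}) gives
$PK_u=-2k^2J_u$, so
\begin{equation}
K_u=-\frac{6k^2P}{B^4}W,\qquad W_u=-BK-PB_{uu}\ge-BK .
\label{KW}
\end{equation}
Suppose that $K(u_0)<0$ and $W(u_0)\ge0$. By (\ref{KW}), $K<0$ and
$W>0$ then persist on all of $(u_0,L)$. There $P$ is convex and $P/B$
is strictly increasing. But $P$ and $B$ vanish at $L$. Convexity makes
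$P/(L-u)$ nonincreasing, and concavity makes $B/(L-u)$ nondecreasing.
So $P/B$ is nonincreasing, a contradiction. The case $W(u_0)\le0$ is
the mirror image. Hence $K\ge0$.

Equation (\ref{KW}) also gives $(B^4K_u/P)_u\le6k^2BK$. By the strong
maximum principle, either $K>0$ everywhere or $K\equiv0$. The latter
is impossible, as $P$ is positive and vanishes at both ends. Therefore
$n=PK/2k^2>0$, which means
\begin{equation}
0<J<G\le1,\qquad F=G^2/J>G .
\label{order}
\end{equation}

To take $\alpha\to0$, integrate (\ref{feq}) against a nonnegative test
function and use $f\le\sqrt B$. This shows that $1-J\to0$ in
$L^1_{\rm loc}$ as $k\to\infty$, so $P\to B$ in $L^1_{\rm loc}$. For
concave functions with a smooth limit, this implies locally uniform
convergence of $P$ and $P_u$. Hence $G,F\to1$, $a^2\to B$,
$A'\to B_u/2$ and $dy/du\to1/B$. This proves (i).

\subsection{Bounded curvature}

We treat the end $u=0$, the other being the same. Choose $u_1$ so
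small that $P_u>0$ and $B_u>0$ on $(0,u_1]$. There $c\le P_u\le2k$ and
$cu\le P\le2ku$. From (\ref{PQ}),
\begin{equation}
Q(u)=Q(u_1)+\int_u^{u_1}\frac{PP_v}{B^3}\,dv,\qquad
F=\frac{Q^2B^3}{P}.
\label{QF}
\end{equation}
If the ends are open, then $Q\to\infty$, that is $a\to0$. Since
$|A'|<k$ by (\ref{order}), this takes an infinite proper distance.

As $B$ increases, $I(u)\ge u/B(2u)^3$. With a gap, (\ref{muck}) then
gives
\begin{equation}
B^3\ge cu^2 .
\label{lower}
\end{equation}
Let $\sigma=B^3/u$, so that $\sigma\ge cu$. If $V_0$ is bounded above,
(\ref{V0}) shows that $B^3+Cu^2$ is convex for some $C$. It vanishes
at $u=0$, so $\sigma+Cu$ is nondecreasing. It follows that $\sigma$ is
bounded, and that $\sigma(u)\le\sigma(v)+Cv\le C\sigma(v)$ for
$v\ge u$. Hence $\sigma(v)\ge c\,[\sigma(u)+v]$, and
\begin{equation}
Q(u)\le C+C\int_0^{u_1}\frac{dv}{\sigma(u)+v}
\le C+C\ln\frac{C}{\sigma(u)} .
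\end{equation}
Thus $\sigma\le Ce^{-cQ}$. Since $F\le CQ^2\sigma$ by (\ref{QF}), we
obtain (\ref{decay}). This proves (ii).

Gubser's criterion cannot be dropped. For a power-law end
$B^3\propto u^\nu$ it fails exactly when $\nu<1$. In that case
$F\ge c\,\sigma\to\infty$, and the partner is singular too.

\subsection{Geodesic completeness}

Consider a linear dilaton end, say $z\to+\infty$. Put $s=-A'/k$ and
$\ell=P/\varrho$. By (ii), $s\to1$. Equations (\ref{PQ}) and
(\ref{Peq}) give $P_z=-2ks\varrho$ and
\begin{equation}
\ell_z=p\ell-2ks,\quad Q_z=2ks\ell,\quad s_z=k\varrho\,(Q-\ell^2).
\label{system}
\end{equation}
By l'H\^opital's rule $\ell\to2k/p_+$, so $Q\sim4k^2z/p_+$, while
$\ln\varrho\sim-p_+z$. By induction from (\ref{system}), all
$z$-derivatives of $\ell$, $s$ and $Q_z$ are bounded. Moreover
\begin{gather}
G=\varrho\,\ell Q,\qquad \phi'^2=3k^2\varrho^2Q^2(Q-\ell^2),\nonumber\\
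\frac{dy}{dz}=\frac{\ell}{Q},\qquad
\frac{d}{da}=-\frac{Q^{3/2}}{ks\ell}\frac{d}{dz}.
\label{tails}
\end{gather}
Thus $\phi$ has a finite limit $\phi_+$. Every $a$-derivative of $G$
and $\phi$ is bounded by $\varrho$ times a power of $z$, and so tends
to zero. Therefore $G$ and $\phi-\phi_+$ extend to smooth even
functions of $a$ that vanish to all orders at $a=0$.

Also $V_\phi=\phi''+4A'\phi'\to0$, so $V$ is $C^1$ up to $\phi_+$.
With $\Delta=|\phi-\phi_+|$, Eq.~(\ref{tails}) gives
$|\phi'|/\Delta\sim p_+Q/\ell\sim2k|\ln\Delta|$. Hence
\begin{equation}
V+3k^2=\tfrac12\phi'^2+3k^2G^2\sim2k^2\Delta^2\ln^2\!\Delta .
\label{Vlog}
\end{equation}
Minima of this form are known to produce kinks with
super-exponential tails in flat space \cite{kks}.

The locus $a=0$ is a horizon. We continue through it by reflection, as
is done for supergravity walls \cite{cvetic}. On the hyperboloid
$-X^+X^-+\eta_{\mu\nu}X^\mu X^\nu=-1/k^2$, take the metric induced by
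\begin{equation}
-dX^+dX^-+\eta_{\mu\nu}dX^\mu dX^\nu+\gamma(X^+)(dX^+)^2,
\label{ambient}
\end{equation}
where $\gamma(a)=G/[k^2(1-G)a^2]$. This function is smooth and even,
and vanishes to all orders at $0$. The substitution
\begin{equation}
X^+=a,\quad X^\mu=ax^\mu,\quad X^-=a\,x^\mu x_\mu+\frac1{k^2a}
\end{equation}
gives $a^2dx^\mu dx_\mu+da^2/[k^2(1-G)a^2]$, which is our metric.

Since $A''<0$, the warp factor has a single maximum $a_{\max}$. Each
side of the brane is thus the region $0<X^+<a_{\max}$ of such a
hyperboloid, with its own $\gamma$. The map $X\to-X$ shows that
$-a_{\max}<X^+<0$ is a second copy of that side. We join the two slabs
$|X^+|<a_{\max}$ along the two copies of the hypersurface
$a=a_{\max}$, using the coordinate $y$ there. The result is a smooth
space-time without boundary that contains two copies of the brane. The
field equations hold at $X^+=0$ by continuity.

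Along a geodesic, the squared norm $\varepsilon$ of the velocity and
the momenta $\Pi^\mu=a^2\dot x^\mu=X^+\dot X^\mu-\dot X^+X^\mu$ are
conserved. We have $\dot y^2=\varepsilon-\Pi^2/a^2$. Fix a small
$\delta>0$. In the region $|X^+|\ge\delta$, both $\dot y$ and
$\dot x^\mu$ are bounded. In the region $|X^+|\le2\delta$, the
geodesic equations are
\begin{gather}
\ddot X^+=\vartheta X^+,\qquad\ddot X^\mu=\vartheta X^\mu,\nonumber\\
\ddot X^-=\vartheta X^-+2\gamma\ddot X^++\gamma_a(\dot X^+)^2,
\end{gather}
with a Lagrange multiplier $\vartheta$. Computing $\ddot a/a$ we find
\begin{equation}
\vartheta=k^2\bigl[\varepsilon(1-F)+\Pi^2(F-G)/a^2\bigr].
\end{equation}
This extends by continuity to $X^+=0$. A geodesic lying in $X^+=0$ has
the AdS value $\vartheta=k^2\varepsilon$. In both cases $\vartheta$ is
bounded, by (\ref{decay}).

So $X^+$, $X^\mu$ and then $X^-$ obey linear equations with bounded
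coefficients. They remain bounded, with their velocities, on finite
parameter intervals. A geodesic crosses the overlap of the two regions
only finitely often in such an interval, because $\dot X^+$ is bounded
there. It therefore stays in a compact subset of the tangent bundle
and can be continued. This proves (iii).

The scalar is smooth and bounded on the whole extension, so the Weyl
frame metric is smooth as well.

\subsection{Stability}

With open ends, $y$ ranges over the real line and $a^4G$ is bounded.
The vector norm $\int dy/(a^4G)$ therefore diverges.

Using $\phi'^2=3k^2Fn$, the scalar equation (\ref{scalar}) becomes
\begin{equation}
-\Bigl(\frac{\chi_u}{n}\Bigr)_u+\frac{2k^2}{P^2}\chi=m^2w\chi,\qquad
w=\frac{J^2}{P^3Gn}.
\end{equation}
For compactly supported $\chi$ and any smooth $Y$, expanding
$\int(\chi_u-nY\chi)^2/n\ge0$ gives
$\int\chi_u^2/n\ge\int(-Y_u-nY^2)\chi^2$. We choose $Y=P_u/(PG)$. By
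(\ref{Peq}) and (\ref{Gu}),
\begin{equation}
-Y_u-nY^2+\frac{2k^2}{P^2}=\frac{2k^2(2-J)}{P^2G}.
\end{equation}
Since $J<1$, we arrive at
\begin{equation}
\int\Bigl(\frac{\chi_u^2}{n}+\frac{2k^2\chi^2}{P^2}\Bigr)du
\ge\int\Lambda\,w\chi^2du,
\label{hardy}
\end{equation}
where
\begin{equation}
\Lambda=\frac{P^2K}{J^2}
=2k^2\frac{B^6}{P^4}\Bigl(Q-\frac{P^2}{B^3}\Bigr)>0 .
\label{Lambda}
\end{equation}
At the ends $Q\to\infty$, and $B^3/P^2\ge c$ by (\ref{lower}). So
$\Lambda\to\infty$ there, and
\begin{equation}
m^2\ge\min\Lambda>0 .
\label{scalargap}
\end{equation}

Inequality (\ref{hardy}) also shows that functions of bounded energy
have uniformly small norm near the ends. Together with Rellich's
theorem on compact intervals, this makes the spectrum discrete.

No boundary condition has to be chosen. In the coordinate $\int dy/a$
the operator is equivalent to a semibounded Schr\"odinger operator on
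the whole line with a smooth potential, and such operators are
essentially self-adjoint \cite{cg}. By (\ref{kinetic}) the modes are
not ghosts. This proves (iv).

\subsection{What cannot be avoided}

Consider now any $\alpha$ and any solution on the whole $y$-line with
bounded curvature, $F,G>0$, finite Planck mass and $a\to0$ on both
sides. Suppose that its gravitons have a gap.

By (\ref{background}), $A$ is concave. So $A'$ has a finite positive
limit as $y\to-\infty$, and (\ref{PQ}) gives $cu\le P\le Cu$ near that
end. Using (\ref{PQ}) and (\ref{muck}),
\begin{equation}
\frac{dI}{dQ}=\frac1{PP_u}\ge\frac cu\ge cI .
\end{equation}
Hence $I\ge ce^{cQ}$ near the end, and
$G=PQ\le CQ/I\le CQe^{-cQ}$. In particular $G\to0$, which requires
$\alpha>0$ and $A'\to k$.

Since $Q$ grows exponentially with $|y|$, the integral
$\int_{-\infty}^y\phi'^2dy\le3kG(y)$ decays faster than any
exponential. By the Cauchy--Schwarz inequality on unit intervals,
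$\phi$ has a limit $\phi_-$, and $\phi-\phi_-$ decays in the same way.

Suppose $V_\phi$ were Lipschitz near $\phi_-$. Averaging the scalar
equation over long intervals gives $V_\phi(\phi_-)=0$. By Gronwall's
inequality, $(\phi-\phi_-)^2+\phi'^2$ then either decays at most
exponentially or vanishes near the end. The first case has just been
excluded. In the second, $A''=0$ near the end, so $G$ equals its limit
$0$ there, contrary to $G>0$.

We conclude that {\it every regular gapped brane in this class has
$\alpha>0$ and tends to the Chern--Simons vacuum, at which $V_\phi$ is
not Lipschitz}. For $\alpha=0$ this agrees with \cite{hmmn}.

Reaching that vacuum is thus not sufficient. The wall of
\cite{giovannini} reaches it with a quartic potential, and so has no
gap. It was argued in \cite{ik} that massive modes on a smooth version
of the brane found there are not even plane-wave normalizable. With
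the norm dictated by (\ref{ST}), our result gives arbitrarily light
massive gravitons on any wall in this class whose potential is smooth
at the vacua.

\section{Physical applications}

\subsection{The P\"oschl--Teller brane}

Let $\kappa=\sqrt{6\lambda}$, with $\lambda$ the coupling of
\cite{bhrs}. The graviton equation solved there is (\ref{schr})
for\footnote{In \cite{bhrs} this warp factor is written in the Weyl
frame. The tensor equation used there is that of an Einstein frame
metric with the same warp factor, which is how the solution appears in
\cite{gremm,bhknq,hmmn}. We adopt that reading.}
$a_0=\cos\kappa y={\rm sech}\,\kappa z$. In our variables,
\begin{equation}
L=\frac{\pi}{2\kappa},\quad B_u^2=\frac{4\kappa^2(1-B)}{B},\quad
B_{uu}=-\frac{2\kappa^2}{B^2},
\label{PT}
\end{equation}
and $p=3\kappa\tanh\kappa z$. The ends are of linear dilaton type, so
(i)--(iv) all apply. For each $\alpha>0$ we obtain a smooth brane,
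with a complete extension, whose graviton spectrum is exactly
\begin{equation}
m^2\in\{0\}\cup\{12\lambda\}\cup[27\lambda/2,\infty).
\label{spectrum}
\end{equation}

We now show that no scalar falls into the gap. By (\ref{scalargap}) it
suffices to prove $\Lambda>2\kappa^2=12\lambda$. Put
\begin{equation}
\beta=\frac{B_u}{B},\quad\eta=\frac{P_u}{P}-\beta,\quad
\tau=4+\frac{3J}{n}>4,
\end{equation}
and $t=1-B\in[0,1)$. Equation (\ref{KW}) reads
$K_u/K=-(\tau-4)\eta$, so $(\ln\Lambda)_u=2\beta-\tau\eta$. From
(\ref{PT}) and $n=PK/2k^2$ we have
\begin{align}
\beta^2&=4\kappa^2t/B^3,\qquad\beta_u=-2\kappa^2/B^3-\beta^2,\nonumber\\
\eta_u&=2\kappa^2/B^3-K/P-2\beta\eta-\eta^2,\nonumber\\
\tau_u&=(\tau-4)\bigl[(\tau-2)\eta-\beta\bigr].
\end{align}
The minimum of $\Lambda$ is attained in the interior. At that point
$\eta=2\beta/\tau$ and
\begin{equation}
0\le(\ln\Lambda)_{uu}=\frac{\tau K}{P}
-\frac{2(\tau+2)\kappa^2}{B^3}+(5\tau-8)\eta^2 .
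\end{equation}
Suppose that $\Lambda\le2\kappa^2$ there. Since $KB^3/P=\Lambda J$,
this inequality gives
\begin{equation}
J\ge1+\frac2\tau-\frac{8(5\tau-8)}{\tau^3}\,t .
\label{Jlow}
\end{equation}

On the other hand, $\Lambda=6k^2B^3/[(\tau-4)P^2]$, so at the same
point
\begin{equation}
1-G=\frac{P^2(\beta+\eta)^2}{4k^2}
=\frac{6\kappa^2(1+2/\tau)^2\,t}{(\tau-4)\Lambda}.
\end{equation}
With $J=G(\tau-4)/(\tau-1)$ and $\Lambda\le2\kappa^2$, this yields
\begin{equation}
J\le\frac{\tau-4-3(1+2/\tau)^2\,t}{\tau-1}.
\label{Jup}
\end{equation}
The lower bound (\ref{Jlow}) minus the upper bound (\ref{Jup}) is
affine in $t$. At $t=0$ and $t=1$ it equals, respectively,
\begin{equation}
\frac2\tau+\frac3{\tau-1},\qquad
\frac{8\tau^3-30\tau^2+116\tau-64}{\tau^3(\tau-1)} .
\end{equation}
Both are positive for $\tau>4$, which is a contradiction.

Hence, {\it for every $\alpha>0$, the only massless state on this
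brane is the 4D graviton, and the mass gap of the full linearized
theory is exactly $\sqrt{12\lambda}$}.

\subsection{KK corrections to Newton's law}

By uniqueness, the partner of (\ref{PT}) is symmetric about $u=L/2$.
Place two test bodies there, at coordinate distance $r$. Since the
action (\ref{ST}) is unchanged, so is the spin-2 propagator between
them, at every distance. The massive bound state is odd and does not
contribute, and the continuum contribution falls off as
$e^{-\sqrt{27\lambda/2}\,r}$ up to powers of $r$.

The scalar exchange, which was not analyzed in \cite{bhrs}, is now
also controlled. On the partner it is a discrete sum of Yukawa terms,
each of range shorter than $1/\sqrt{12\lambda}$. Neither statement
requires a thin brane limit.

\section{Concluding remarks}

We have shown that a flat brane can have a mass gap without naked
singularities. Every gapped Einstein brane that obeys Gubser's
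criterion shares its Planck mass, graviton spectrum and wave functions
with a Gauss--Bonnet brane of bounded curvature. For linear dilaton
ends the new brane is linearly stable and has a smooth, complete
extension. The mechanism resembles the localization of gauge fields by
a position-dependent coupling \cite{os}. The rapid decay needed for a
gap is carried by the kinetic coefficients $F$ and $G$, while the warp
factor falls off only as in AdS.

The construction has limits. The potential is reconstructed from the
solution and depends on $\alpha$. Far from the brane the curvature is
of order $1/\alpha$, so the Gauss--Bonnet term is not a small
correction there. Since $F$ and $G$ tend to zero, we expect gravitons
to become strongly coupled in that region. Indeed their effective
metric, $B(dx^\mu dx_\mu+dz^2)$, is still the singular Einstein one.
Section IV\,E shows that $G\to0$ and the lack of smoothness of $V$ are
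unavoidable within (\ref{action}).

Finally, our spectral results refer to one brane between its two
horizons. We have not studied nonlinear stability, or the stability of
these Cauchy horizons.

\end{document}
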